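\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\e}{\mathrm e}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\tn}{\tilde n}
\newcommand{\bt}{{\bm\theta}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\supp}{\operatorname{supp}}

\title{The Hard-Core Model on Weak Bipartite Expanders:\\ Counting and Sampling at All Fugacities with Any Spectral Gap}
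\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $\Delta$-regular bipartite graph whose biadjacency matrix has second singular value $\sigma_2\le(1-\eta)\Delta$, where $0<\eta\le1/2$. Let $\kappa(G)$ be the largest probability that a three-step random walk ends at a neighbor of its starting vertex. We give an FPRAS and an efficient sampler for the hard-core model on $G$, at every fugacity, whenever
\[
\kappa(G)\le\eta^{C}
\]
for an absolute constant $C$. Thus an arbitrarily small spectral gap suffices when codegrees are $o(\Delta)$, and $\sigma_2\le\Delta-\Delta^{1-c}$ suffices for graphs of large degree without four-cycles. The result contains the all-fugacity theorem of Narang and Perkins, which requires $\sigma_2=O((\Delta^2/\log\Delta)^{1/3})$.

The condition has the right form. Under the weaker assumption $\kappa(G)\le\eta^{1/28}$, with $\eta$ small, the problem is $\#\mathrm{BIS}$-hard at some fugacity for infinitely many degrees. In particular, a spectral gap alone does not suffice unless $\#\mathrm{BIS}$ has an FPRAS.
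\end{abstract}

\section{Introduction}

The hard-core model on a graph $G$ at fugacity $\lambda>0$ gives each independent set $I$ the probability
\[
\mu_{G,\lambda}(I)=\frac{\lambda^{|I|}}{Z_G(\lambda)},\qquad Z_G(\lambda)=\sum_{I\text{ independent}}\lambda^{|I|}.
\]
An \emph{FPRAS} estimates $Z_G(\lambda)$ within relative error $\varepsilon$, with probability at least $3/4$. An \emph{efficient sampler} outputs a set whose law is within total variation distance $\varepsilon$ of $\mu_{G,\lambda}$. Both must run in time polynomial in $|V(G)|$ and $1/\varepsilon$. Throughout, the degree, the fugacity and the expansion parameters are fixed, and the polynomial may depend on them.

For maximum degree $\Delta$, both tasks are tractable below the tree uniqueness threshold $\lambda_c(\Delta)\sim\e/\Delta$~\cite{Wei}. Above it, counting on bipartite graphs is equivalent to $\#\mathrm{BIS}$, the problem of approximately counting bipartite independent sets~\cite{Cai}, whose complexity is open. Expansion makes high fugacities tractable through polymer models~\cite{JKP,CGSV,JPP,JMP,Nar}. Kocurek, Oveis Gharan and Tjowasi~\cite{KOT} covered the remaining fugacities on random regular bipartite graphs of large degree. Narang and Perkins~\cite{NP} then replaced randomness by a spectral hypothesis. They gave algorithms at all fugacities for $\Delta$-regular bipartite graphs whose biadjacency matrix $M_G$ satisfies
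\begin{equation}\label{eq:NP}
\sigma_2(M_G)\le c\bigl(\Delta^2/\log(\e\Delta)\bigr)^{1/3}.
\end{equation}

We ask what happens when we know only that $\sigma_2(M_G)\le(1-\eta)\Delta$ for some small $\eta>0$. The algorithms of~\cite{NP} then leave out all fugacities between about $1/\Delta$ and $\Delta^{\Theta(1/\eta)}$. The answer depends on the density of four-cycles. Put
\[
c_{vw}=\frac{|N(v)\cap N(w)|}{\Delta},\qquad \kappa(G)=\max_v\frac1\Delta\sum_w c_{vw}^2\in[1/\Delta,1].
\]
Equivalently, $\Delta^3\kappa(G)$ is the largest number of closed four-step walks at a vertex. Let $\cG_\Delta(\eta,\kappa)$ be the class of simple $\Delta$-regular bipartite graphs with
\[
\sigma_2(M_G)\le(1-\eta)\Delta\qquad\text{and}\qquad\kappa(G)\le\kappa .
\]
Both conditions can be checked in polynomial time. We always take $\Delta\ge3$ and $0<\eta\le1/2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all $\Delta$, $\eta$ and $\lambda>0$, there is an FPRAS for $Z_G(\lambda)$ and an efficient sampler for $\mu_{G,\lambda}$ on $\cG_\Delta(\eta,\eta^C)$.
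\end{theorem}

A polynomial relation between the two parameters cannot be avoided.

\begin{theorem}\label{thm:hard}
For every sufficiently small $\eta>0$ there are infinitely many $\Delta$, each with a fugacity $\lambda$, for which approximating $Z_G(\lambda)$ on $\cG_\Delta(\eta,\eta^{1/28})$ is $\#\mathrm{BIS}$-hard under approximation-preserving reductions.
\end{theorem}

We do not determine the optimal exponent. Two special cases of Theorem~\ref{thm:main} are as follows.

\begin{corollary}\label{cor}
There is an absolute constant $c>0$ such that an FPRAS and an efficient sampler exist at every fugacity on the $\Delta$-regular bipartite graphs satisfying either of these conditions.
\begin{enumerate}[(a)]
\item Distinct vertices have at most $q$ common neighbors, where $1\le q\le c\Delta$ is fixed, and
$\sigma_2(M_G)\le\bigl(1-(q/\Delta)^c\bigr)\Delta$.
\item $\sigma_2(M_G)\le c\Delta$.
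\end{enumerate}
\end{corollary}

Part (a) allows the normalized gap to vanish as the degree grows. Part (b) shows that Theorem~\ref{thm:main} includes~\eqref{eq:NP}.

The natural fugacity parameter for the proof is
\[
\theta=\Delta\log(1+\lambda),
\]
in terms of which the uniqueness threshold is close to $\e$. We treat three ranges of $\theta$.

\begin{theorem}\label{thm:low}
There is an absolute $c>0$ such that an FPRAS and an efficient sampler exist on $\cG_\Delta(\eta,c\eta^2)$ whenever $\theta\le\e+c\eta$.
\end{theorem}

\begin{theorem}\label{thm:high}
There is an absolute $C$ such that an FPRAS and an efficient sampler exist on $\cG_\Delta(\eta,1)$ whenever $\theta\ge C\eta^{-2}\log(1/\eta)$.
\end{theorem}

\begin{theorem}\label{thm:mid}
For every $C_1\ge1$ there is $C_2$ such that an FPRAS and an efficient sampler exist on $\cG_\Delta(\eta,\eta^{C_2})$ whenever $\e+\eta^{C_1}\le\theta\le\eta^{-C_1}$.
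\end{theorem}

\subsection{One-Sided Localization and the Critical Window}

Theorem~\ref{thm:low} uses the quadratic localization and discrete Gaussian mixture of~\cite{NP}. We localize the occupation of just one side, in the spirit of~\cite{KOT}. We bound the spectral gap of the localized dynamics with the Bochner identity of~\cite{BCDP,KKO}, which was applied to the hard-core model in~\cite{GJM}. Instead of discarding the nonnegative second-order term in that identity, we use it to average over the occupation of a neighborhood. This gains a factor of $\e$, and expansion then carries the estimate past the critical point.

\subsection{Disagreements within a Phase}

Above the critical window we sample the two phases separately. It suffices to show that the union of two independent samples from one phase has only small components. Such components are the objects of van den Berg's disagreement percolation~\cite{vdB}. Galanis and \v Stefankovi\v c~\cite{GS} recently used disagreements at equilibrium to prove weak Poincar\'e inequalities and to sample at low temperature, including for the hard-core model. Proposition~\ref{prop:alg} is a version of this principle, combined with annealing as in~\cite{HMRW}. Our work lies in bounding the components.

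For Theorem~\ref{thm:high} we use fingerprints in the manner of Kleitman and Winston~\cite{KW}; containers appear in counting algorithms in~\cite{JPP,JMP}. Theorem~\ref{thm:mid} is the main step. The probability of a given component is essentially its weight times the square of a vacancy probability. Applying opposite small fields to the two samples increases the weight at first order. We show that it decreases the product of the vacancy probabilities only at second order, up to a small error. Large components must therefore have been exponentially unlikely before the fields were applied.

This argument needs a mean-field formula for the probability that a set $S$ is vacant, with logarithmic error proportional to $|S|$. Mean-field estimates with error proportional to the whole volume follow from a known net argument~\cite{BM}. Keevash~\cite{Kee} uses that argument, and the same scalar functional as ours, to locate the hard-core transition on $\mathbb Z^d$, sharpening work of Hadas and Peled~\cite{HP}. Our additional ingredient is a comparison of individual marginals with mean-field maximizers (Lemma~\ref{lem:sandwich}).

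\subsection{Organization of the Paper}

Section~\ref{sec:prelim} sets up a particle representation and the algorithmic tools. Theorems~\ref{thm:low}, \ref{thm:high} and~\ref{thm:mid} are proved in Sections~\ref{sec:low}, \ref{sec:high} and~\ref{sec:mid}, and are combined in Subsection~\ref{sec:combine}. Section~\ref{sec:hard} contains the hardness reduction.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and spectral expansion}

Let $G$ have vertex set $V=L\sqcup R$ with $|L|=|R|=n$. Put $\tn=n/\Delta$ and $\ell=\theta/\Delta$. For a vector $f$ indexed by one side, $\bar f$ is its average, $\|f\|$ is its Euclidean norm, $f(T)=\sum_{v\in T}f_v$, and $(Pf)_u=f(N(u))/\Delta$. We identify numbers with constant vectors. Our algorithms use expansion only through the inequality
\begin{equation}\label{eq:gap}
\|Pf\|^2\le\|f\|^2-\eta\|f-\bar f\|^2 .
\end{equation}

A quantity is \emph{negligible}, written $\negl$, if it is $O(\e^{-cn})$ with constants depending only on the fixed parameters. An event is \emph{overwhelmingly likely} if its complement has negligible probability. Enumeration is efficient if $n$ is bounded or $\varepsilon$ is exponentially small. We may therefore assume that $n$ is large and $\varepsilon\ge\e^{-c'n}$, for a fixed $c'>0$ of our choice.

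\subsection{The particle representation}

Let $\NN=\{0,1,\dots\}$. Given activities $\bt\in[0,\infty)^V$, the weight of $X\in\NN^V$ is
\[
w(X)=\prod_v\frac{(\theta_v/\Delta)^{X_v}}{X_v!}.
\]
We regard $X_v$ as a number of particles and write $|X|=X(V)$. A \emph{configuration} is an $X$ whose support is independent. Let $Z_\bt(\mathcal A)$ be the weight of the configurations in $\mathcal A$, let $Z_\bt$ be the total weight, and let $\mu_\bt$ be the normalized measure. If all activities equal $\theta$, then $Z_\bt=Z_G(\lambda)$ and the support of $X$ has law $\mu_{G,\lambda}$.

We write $X=(A,B)$, with $A$ on $L$ and $B$ on $R$. A vertex is \emph{free} if none of its neighbors carries a particle. Given $A$, the variables $B_v$ are independent and Poisson with means $r_v/\Delta$, where
\[
r_v=\theta_v\one\{v\text{ is free}\}\qquad(v\in R).
\]
The same holds with the sides exchanged. Summing over $A$ gives $B$ the weight
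\[
w(B)\e^{U(B)},\qquad U(B)=\frac1\Delta\sum_{u\in L\text{ free}}\theta_u .
\]

The \emph{components} of a pair of configurations $(X,X')$ are those of the graph induced by $\supp(X+X')$. Swapping $X$ and $X'$ on a component gives another pair of configurations. In a component with at least two vertices, either all particles belong to $A$ and $B'$, or all belong to $A'$ and $B$. We call the component \emph{positive} in the first case.

\subsection{Birth--death dynamics}

Let $\pi$ be a positive weight on a finite downward-closed set $\cS\subset\NN^W$, extended by zero. Define
\[
\beta_v(B)=\frac{(B_v+1)\pi(B+\one_v)}{\pi(B)},\qquad
\beta_{vw}(B)=\beta_v(B)\beta_w(B+\one_v)=\beta_{wv}(B),
\]
and $D_vf(B)=f(B+\one_v)-f(B)$. Terms with a zero rate are omitted below. Let $\mathcal L$ generate the chain in which particles are born at $v$ at rate $\beta_v$ and each particle dies at rate one. This chain is reversible for $\pi$, with Dirichlet form $\E\sum_v\beta_v(D_vf)^2$.

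\begin{lemma}[Bochner identity~\cite{BCDP,KKO}]\label{lem:bochner}
If $\pi$ is a probability measure and $g_v=D_vf$, then
\[
\E(\mathcal Lf)^2=\E\sum_v\beta_vg_v^2+\E\sum_{v,w}\beta_{vw}(D_wg_v)^2+\E\sum_{v,w}(\beta_v\beta_w-\beta_{vw})g_vg_w .
\]
\end{lemma}

\begin{proof}
Write $\mathcal Lf=f_1-f_2$, where $f_1=\sum_v\beta_vg_v$ and $f_2=\sum_vB_vg_v(B-\one_v)$. Put $s_{vw}=D_wg_v=D_vg_w$. The identity $\E[B_vh(B)]=\E[\beta_v(B)h(B+\one_v)]$ gives
\[
\E f_1f_2=\E\sum_{v,w}\beta_{vw}g_w(g_v+s_{vw}),\qquad
\E f_2^2=\E\sum_v\beta_vg_v^2+\E\sum_{v,w}\beta_{vw}(g_v+s_{vw})(g_w+s_{vw}).
\]
Expand $(f_1-f_2)^2$ and use the symmetry of $\beta_{vw}$.
\end{proof}

\begin{lemma}\label{lem:tele}
If $\sum_v\beta_v\le C$ on $\cS$, then every function $g$ satisfies
\[
\sum_B\pi(B)\bigl(g(B)-g(0)\bigr)^2\le\e^C\sum_B\pi(B)\sum_v\beta_v(B)\bigl(D_vg(B)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Give each ordering of the particles of $B$, viewed as a sequence in $W^{|B|}$, the weight $\pi(B)\prod_vB_v!$. The one-step extensions of a sequence have at most $C$ times its weight in total. Let $a_i$ be the weighted sum, over sequences of length $i$, of the squared last increment of $g$. The sum on the right is $\sum_ia_i/(i-1)!$. By telescoping and Cauchy--Schwarz, the left side is at most $\sum_j\frac j{j!}\sum_{i\le j}C^{j-i}a_i\le\e^C\sum_ia_i/(i-1)!$.
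\end{proof}

\subsection{An algorithmic criterion}

Let $M=\lfloor m_0\tn\rfloor$ for a fixed $m_0\in(0,\theta]$. Put $\Omega=\{|B|\le M\}$, $Z^+_\bt=Z_\bt(\Omega)$ and $\mu^+_\bt=\mu_\bt(\cdot\mid\Omega)$. A scalar subscript $t$ stands for activity $\theta$ on $L$ and activity $t$ on $R$.

\begin{proposition}\label{prop:alg}
An FPRAS and an efficient sampler exist on $\cG_\Delta(\eta,\kappa)$ if the following hold for some $c>0$, uniformly over this class and over $t\in(0,\theta]$.
\begin{enumerate}[(A)]
\item Under $\mu_\theta$, it is overwhelmingly likely that exactly one of $|A|$ and $|B|$ is at most $M$.
\item Under $\mu_t^+$, it is overwhelmingly likely that $|B|\le M-cn$.
\item For every $m\ge1$, two independent samples from $\mu_t^+$ have a component with more than $m$ vertices with probability at most $O(n)\e^{-cm}+\negl$.
\end{enumerate}
\end{proposition}

\begin{proof}
The class is closed under exchanging the sides. By (A), it is therefore enough to estimate $Z_\theta^+$ and sample from $\mu^+_\theta$. We then add the estimates for the two phases, or choose a phase in proportion to them.

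Start at $t=\varepsilon/(100n)$, where $B=0$ with probability at least $1-\varepsilon/100$. Go through $R$ in rounds, multiplying one activity at a time by $1+1/n$ and capping it at $\theta$. This takes $J=O(n^2\log(n/\varepsilon))$ steps. Each intermediate measure $\pi$ on $\Omega$ has density at most $\e^\theta$ with respect to some $\mu_t^+$, so it also satisfies (B) and (C).

Suppose that $\pi$ arises from $\pi'$ by raising the activity at $v$. The density $f_0=\pi'/\pi$ depends only on $X_v$ and is at most $\e^\theta$. Let $\mathsf K$ be the single-site heat-bath kernel for $\pi$, which is reversible and positive semidefinite, and put $f=\mathsf K^{2s}f_0$. For independent $X,X'\sim\pi$,
\begin{equation}\label{eq:cov}
\|\mathsf K^sf_0-1\|_{L^2(\pi)}^2=\E\bigl[f(X)\bigl(f_0(X)-f_0(X')\bigr)\bigr].
\end{equation}
Let $S$ be the component of $(X,X')$ containing $v$, or the empty set if there is none. Let $\mathcal A$ be the event that $|S|\le m$ and that swapping on $S$ keeps both configurations in $\Omega$.

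There are at most $m(\e\Delta)^m$ connected sets $T\ni v$ of size at most $m$, and $\pi(B(T)=j)\le(\ell m)^j/j!$ for each of them. If $m/n$ is at most a small constant, it is thus overwhelmingly likely that none has $B(T)>cn$. By (B) and (C), $\PP(\mathcal A^c)\le O(n)\e^{-cm}+\negl$.

Write $X^T$ for $X$ with $T$ emptied. Swapping on $S$ is a measure-preserving involution of $\mathcal A$ that fixes $X^S$ and negates $f_0(X)-f_0(X')$. On $\mathcal A$ we may therefore replace $f(X)$ in~\eqref{eq:cov} by $f(X)-f(X^S)$. For a fixed $T$, the law of $X^T$ has density at most $\e^{\ell|T|}$. Emptying one vertex at a time gives, for $|T|\le m$,
\[
\E|f(X)-f(X^T)|\le m\e^{\ell m}\max_u\E|f(X)-f(X^{\{u\}})|
\le m\e^{\ell m}\sqrt{4n\e^\ell\langle f,(1-\mathsf K)f\rangle_\pi}.
\]
The spectral theorem bounds the last inner product by $O(1/s)$. Summing over $T$, we see that~\eqref{eq:cov} is at most
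\[
\e^{O(m)}\sqrt{n/s}+O(n)\e^{-cm}+\negl .
\]
Take $m$ to be a large multiple of $\log(n/\varepsilon)$, and then $s$ to be a large power of $n/\varepsilon$. Then $s$ updates carry $\pi'$ to within $(\varepsilon/J)^3$ of $\pi$ in total variation. These errors add along the schedule, so we can sample from every intermediate measure. Each ratio of consecutive partition functions is the mean of a function with values in $[\e^{-\theta},1]$. The product of the empirical means then yields the estimate of $Z_\theta^+$.
\end{proof}

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

In this section $\theta\le3$, $\kappa=\kappa(G)$, and $C,c_1,c_2$ denote positive absolute constants. For real $k\le5\tn$, define a probability measure on $\cS=\{B\in\NN^R:|B|\le n^2\}$ by
\[
\pi_k(B)\propto w(B)\e^{U(B)}\exp\Bigl(-\frac{(|B|-k)^2}{2\tn}\Bigr).
\]

\subsection{A spectral gap for the localized measures}

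\begin{lemma}\label{lem:gap}
Under the hypotheses of Theorem~\ref{thm:low}, the birth--death chain for $\pi_k$ has spectral gap $\Omega(\eta)$, uniformly in $k\le5\tn$.
\end{lemma}

\begin{proof}
Let $F=F(B)$ be the set of free vertices of $L$. The birth rates are
\[
\beta_v=\frac{t(B)}\Delta\,\e^{-\ell|N(v)\cap F|},\qquad t(B)=\theta\,\e^{(k-|B|-1/2)/\tn}\,\one\{|B|<n^2\}\le3\e^5 .
\]
Thus $\beta_{vw}=\varrho\,\beta_v\beta_w\e^{J_{vw}}$, where $\varrho=\varrho(B)\in\{0,\e^{-1/\tn}\}$ and $J_{vw}=\ell|N(v)\cap N(w)\cap F|\le3c_{vw}$.

Fix $f$, and put $g_v=D_vf$ and $\Lambda_u=\sum_{v\sim u}\beta_v$. Define
\begin{gather*}
\mathsf S=\E\sum_v\beta_vg_v^2,\qquad
\mathsf T=\E\sum_{v,w}\beta_{vw}(D_wg_v)^2,\qquad
\mathsf Q=\frac1{\tn}\E\Bigl(\sum_v\beta_vg_v\Bigr)^2,\\
\mathsf W=\ell\,\E\sum_{u\in F}\Lambda_u\sum_{v\sim u}\beta_vg_v^2,\qquad
\mathsf V=\frac\ell2\,\E\sum_{u\in F}\sum_{v,w\sim u}\beta_v\beta_w(g_v-g_w)^2 .
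\end{gather*}
The form $\sum_{v,w}\beta_v\beta_wJ_{vw}g_vg_w=\ell\sum_{u\in F}(\sum_{v\sim u}\beta_vg_v)^2$ is nonnegative and has mean $\mathsf W-\mathsf V$. Also $0\le\e^{J_{vw}}-1-J_{vw}\le Cc_{vw}^2$ and $\sum_w\beta_wc_{vw}^2\le C\kappa$. Since $1-\varrho\ge1/(2\tn)$, Lemma~\ref{lem:bochner} gives
\begin{equation}\label{eq:b0}
\E(\mathcal Lf)^2\ge(1-C\kappa)\mathsf S+\mathsf T+\mathsf Q/2+\mathsf V-\mathsf W .
\end{equation}
Let $\cS_1=\{B:t(B)\ge1/10\}$, which is downward closed. Write $\mathsf S=\mathsf S_1+\mathsf S_2$, where $\mathsf S_1$ is the contribution of $\cS_1$.

\smallskip\noindent\emph{Step 1: an upper bound on $\mathsf W$.}
Let $\alpha\in(0,1)$ and $\alpha'=c_1\alpha$. For $u\sim v$ put $N_{uv}=\{w\sim u:c_{vw}\le\alpha'\}$ and $\Lambda_{uv}=\sum_{w\in N_{uv}}\beta_w$. For every $v$,
\[
\ell\sum_{u\sim v}(\Lambda_u-\Lambda_{uv})\le\frac C\Delta\sum_{w:\,c_{vw}>\alpha'}c_{vw}\le\frac{C\kappa}{\alpha'} .
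\]
Replacing $\Lambda_u$ by $\Lambda_{uv}$ therefore changes $\mathsf W$ by at most $C\kappa\mathsf S/\alpha'$. The states with $|B|>n^2/2$ contribute $o(1)\mathsf S$ to $\mathsf W$, because $t(B)=o(1)$ there.

Fix $u\sim v$ and a state $B$ with $u\in F(B)$ and $|B|\le n^2/2$. For $\xi\in\NN^{N_{uv}}$ with $|\xi|\le\log n$, let $p(\xi)=\pi_k(B+\xi)\beta_v(B+\xi)$. Within this domain the birth rates of $p$ are $\beta_w(B+\xi+\one_v)$. They lie between $\e^{-(1+\log n)/\tn}\beta_w(B)$ and $C/\Delta$. Hence $\sum_\xi p(\xi)\ge(1-o(1))\e^{\Lambda_{uv}(B)}p(0)$. Since $x\e^{-x}\le\min\{1/\e,x\}$,
\[
\Lambda_{uv}(B)\,p(0)\le(1+o(1))\sum_\xi p(\xi)\min\{1/\e,\,t(B+\xi)\}.
\]
Multiply by $g_v(B)^2$. On the right, use
\[
g_v(B)^2\le(1+\alpha)g_v(B+\xi)^2+\tfrac2\alpha\bigl(g_v(B+\xi)-g_v(B)\bigr)^2,
\]
and apply Lemma~\ref{lem:tele} to the second term. For fixed $u$ and $v$, the state $B+\xi$ determines $B$ and $\xi$. After summing over $B,u,v$, the second terms therefore contribute at most
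\[
\frac{C\ell}\alpha\sum_v\sum_{u\sim v}\sum_{w\in N_{uv}}\E\,\beta_{vw}(D_wg_v)^2\le\frac{C\alpha'}\alpha\mathsf T\le\frac{\mathsf T}2
\]
to $\mathsf W$, if $c_1$ is small. We conclude that
\begin{equation}\label{eq:b1}
\mathsf W\le(1+\alpha)\Bigl(\frac\theta\e\mathsf S_1+0.3\,\mathsf S_2\Bigr)+\frac{\mathsf T}2+\Bigl(\frac{C\kappa}\alpha+o(1)\Bigr)\mathsf S .
\end{equation}

\noindent\emph{Step 2: the gain from expansion.}
On $\cS_1$, both $\ell$ and all the $\beta_v$ are within absolute constant factors of $1/\Delta$. We have $\sum\beta_vg_v^2\le\sum\beta_v(g_v-\bar g)^2+(\sum\beta_vg_v)^2/\sum\beta_v$, so~\eqref{eq:gap} gives
\[
\mathsf S_1\le C\mathsf Q+\frac C{\eta\Delta^3}\,\E\,\one_{\cS_1}\sum_{u\in L}\sum_{v,w\sim u}(g_v-g_w)^2 .
\]
Let $B^u$ be $B$ with $N(u)$ emptied. Then $(g_v(B)-g_w(B))^2$ is at most three times
\[
\bigl(g_v(B^u)-g_w(B^u)\bigr)^2+\bigl(g_v(B)-g_v(B^u)\bigr)^2+\bigl(g_w(B)-g_w(B^u)\bigr)^2 .
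\]
The vertex $u$ is free in $B^u$, and the law of $B^u$ has density at most $C$. The first square thus contributes at most $C\mathsf V/\eta$. For the other two, apply Lemma~\ref{lem:tele} to the weight $\pi_k\beta_v$ on the states of $\cS_1$ with a given $B^u$. Their contribution is at most
\[
\frac C{\eta\Delta}\sum_u\sum_{v,w\sim u}\E\,\beta_{vw}(D_wg_v)^2\le\frac{C\mathsf T}\eta .
\]
Hence $\mathsf V+(\mathsf T+\mathsf Q)/2\ge c_2\eta\,\mathsf S_1$ for some $c_2\le1/2$.

Insert this bound and~\eqref{eq:b1} into~\eqref{eq:b0}, with $\alpha=c_2\eta/10$. If $\theta\le\e+c\eta$ and $\kappa\le c\eta^2$ with $c$ small, we obtain $\E(\mathcal Lf)^2\ge c_2\eta\,\mathsf S/2$. Since $\mathsf S$ is the Dirichlet form, taking $f$ to be an eigenfunction proves the lemma.
\end{proof}

\subsection{The algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $k_0=-\tn\log(100n/\varepsilon)$. For $k_0\le k\le5\tn$, the total jump rate and $\log(1/\min\pi_k)$ are polynomially bounded. By Lemma~\ref{lem:gap}, we can sample from $\pi_k$ efficiently. Put
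\[
Y_k=\sum_{B\in\cS}w(B)\e^{U(B)}\e^{(2k|B|-|B|^2)/(2\tn)} .
\]
Then $1\le Y_{k_0}\e^{-\theta\tn}\le\e^{\varepsilon/100}$. If $0\le k-k'\le\tn/n^2$, the ratio $Y_{k'}/Y_k$ is the $\pi_k$-mean of a function with values in $[1/\e,1]$. So every $Y_k$ can be estimated by annealing.

As in~\cite{NP}, the sum $\Theta=\sum_{k\in\mathbb Z}\e^{-(|B|-k)^2/(2\tn)}$ does not depend on $B$. Draw $B$ from $\mu_\theta$, and then draw $k$ in proportion to the summands. The variable $|B|$ is dominated by a Poisson variable of mean $3\tn$, so it is overwhelmingly likely that $B\in\cS$ and $-\tn\le k\le5\tn$. Therefore
\[
Z_G(\lambda)=(1+\negl)\,\Theta^{-1}\sum_{-\tn\le k\le5\tn}\e^{-k^2/(2\tn)}Y_k ,
\]
which gives the FPRAS. To sample, choose $k$ in proportion to the estimated summands, draw $B$ from $\pi_k$, draw $A$ given $B$, and return the support.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

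We verify the conditions of Proposition~\ref{prop:alg} with $M=\lfloor\theta\tn/2\rfloor$. Put $\alpha=\eta/100$. If the constant in the theorem is large, then
\begin{equation}\label{eq:large}
1\le\alpha^{-1}\log(2\theta)\le\eta\theta/1000 .
\end{equation}
For $F\subseteq L$, let $[F]=\{v\in R:|N(v)\setminus F|\le\alpha\Delta\}$. Then $(1-\alpha)^2|[F]|\le\|P\one_F\|^2$, and~\eqref{eq:gap} gives
\begin{equation}\label{eq:closure}
|[F]|\le(1-\eta/20)|F|\qquad\text{if }|F|\le0.9n .
\end{equation}

\subsection{The two phases}

Write $N(B)$ for the neighborhood of $\supp B$.

\begin{lemma}\label{lem:highphase}
Under $\mu_t^+$, it is overwhelmingly likely that $|N(B)|<0.1n$ and $|B|\le\theta\tn/3$. Conditions (A) and (B) hold.
\end{lemma}

\begin{proof}
Scan $\supp B$, adding a vertex to an initially empty set $B_0$ whenever it lies outside $[N(B_0)]$. At the end, $|B_0|\le\tn/\alpha$ and $\supp B\subseteq[N(B_0)]$. For $z\in\{1,2\}$, \eqref{eq:large} gives
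\[
\sum_{B_0}(z\ell)^{|B_0|}\le(z\theta)^{\tn/\alpha}\e^{\tn}\le\e^{\eta\theta\tn/500}.
\]
For $x\le0.9$, summing over the remaining particles and using~\eqref{eq:closure} gives
\[
\e^{-\theta\tn}\sum_{B:\,|N(B)|=xn}z^{|B|}w(B)\e^{U(B)}\le\exp\Bigl(\theta\tn\Bigl[\frac\eta{500}+zx\Bigl(1-\frac\eta{20}\Bigr)-x\Bigr]\Bigr).
\]
The state $B=0$ has weight $\e^{\theta\tn}$. Relative to it, each of the following sets has negligible weight.
\begin{itemize}
\item The states with $0.1\le x\le0.9$, by the case $z=1$.
\item The states with $x<0.1$ and $|B|>\theta\tn/3$, by the case $z=2$, since $(\log2)/3>0.2$.
\item The states with $x>0.9$ and $|B|\le M$, whose weight is at most $\e^{0.1\theta\tn}2^M\e^{\theta\tn/2}\le\e^{0.95\theta\tn}$.
\end{itemize}
This proves the first assertion and (B). Given $B$, the variable $|A|$ is Poisson with mean $(1-x)\theta\tn$, so (A) follows as well.
\end{proof}

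\subsection{Components within a phase}

\begin{lemma}
Condition (C) holds.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat positive components. We can couple $A\le\xi$, where the variables $(\xi_u)_{u\in L}$ are independent, Poisson with mean $\ell$, and independent of $X'$. Fix $v\in R$. If $B'_v>0$, let $D_v^*$ be the set of vertices of $R$ in the component of $v$ in $G[\supp\xi\cup\supp B']$. A positive component through $v$ has at most $2|N(D_v^*)|$ vertices. By Lemma~\ref{lem:highphase}, it is enough to prove that
\begin{equation}\label{eq:hightail}
\PP\bigl(B'_v>0,\ |N(D_v^*)|=j\bigr)\le\e^{-j/\Delta}\qquad(j\le0.1n).
\end{equation}

Fix $D\ni v$ with $|N(D)|=j$. Say that $\xi$ \emph{connects} $D$ if $D$ lies in one component of $G[D\cup\supp\xi]$. Let $B''$ be $B'$ with $D$ emptied. Occupying all of $D$ multiplies the weight of $B''$ by at most $\lambda^{|D|}\e^{-\ell|N(D)\setminus N(B'')|}$, after summing over multiplicities. The event $D_v^*=D$ also requires that $\xi$ connects $D$ and vanishes on $N(D)\cap N(B'')$. By Harris's inequality these two events are negatively correlated. Summing over $B''$ gives
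\begin{equation}\label{eq:peierls}
\PP(D_v^*=D)\le\lambda^{|D|}\e^{-\ell j}\,\PP(\xi\text{ connects }D).
\end{equation}

To sum over $D$, we grow an auxiliary random set $\bm D$ from $\{v\}$. While some untested vertex $w\in R\setminus\{v\}$ has a neighbor in $N(\bm D)\cap\supp\xi$, test the first such vertex. Add it to $\bm D$ with probability $\lambda/(1+\lambda)$ if $w\in[N(\bm D)]$, and with probability $1/(\theta\Delta)$ otherwise. Note that $1/(\theta\Delta)\ge\theta^{-2}\lambda/(1+\lambda)$.

If $\xi$ connects $D$, then the run that accepts exactly the vertices of $D$ ends with $\bm D=D$. This run makes at most $\Delta\xi(N(D))$ tests and at most $j/(\alpha\Delta)$ acceptances of the second kind. Every accepted vertex, and every vertex given a test of the first kind, lies in $[N(D)]$. Hence
\[
\PP(\bm D=D\mid\xi)\ge\lambda^{|D|}\e^{-\ell|[N(D)]|}\,\theta^{-2j/(\alpha\Delta)}\,\e^{-2\xi(N(D))/\theta}.
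\]
By~\eqref{eq:closure} and~\eqref{eq:peierls}, the probability in~\eqref{eq:hightail} is at most
\[
\e^{-\eta\ell j/20}\,\theta^{2j/(\alpha\Delta)}\,\E\bigl[\one\{|N(\bm D)|=j\}\,\e^{2\xi(N(\bm D))/\theta}\bigr].
\]
We may reveal each $\xi_u$ at the moment $u$ enters $N(\bm D)$. On the indicated event, $\xi(N(\bm D))$ is then the sum of the first $j$ terms of an independent Poisson sequence. So the expectation is at most $\exp(\ell j(\e^{2/\theta}-1))\le\e^{4j/\Delta}$, and~\eqref{eq:large} gives~\eqref{eq:hightail}.
\end{proof}

Theorem~\ref{thm:high} now follows from Proposition~\ref{prop:alg}.

\section{Proof of Theorem \ref{thm:mid}}\label{sec:mid}

In this section $x\lesssim y$ means $x\le\eta^{-C}y$ for a constant $C$ depending only on $C_1$. Thus $\theta\lesssim1$ and $\theta-\e\gtrsim1$. Put $\kappa=\eta^{C_2}$ and
\[
\delta=\kappa^{1/6}.
\]
We choose $C_2$ last, so $\delta$ may be assumed smaller than any of the finitely many quantities $\gtrsim1$ that arise. All estimates are uniform in $t\in(0,\theta]$.

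\subsection{The mean-field functional}

For $y\in[0,2\theta]^R$, define
\[
\Phi_\bt(y)=\sum_{v\in R}y_v\log\frac{\e\theta_v}{y_v}+\sum_{u\in L}\theta_u\e^{-(Py)_u},
\]
with value $-\infty$ if $y_v>0=\theta_v$ for some $v$. Its mixed second derivatives are nonnegative, so it is supermodular:
\[
\Phi_\bt(x\vee y)+\Phi_\bt(x\wedge y)\ge\Phi_\bt(x)+\Phi_\bt(y).
\]
On constant vectors, $\Phi_t=n\varphi_t$, where $\varphi_t(y)=y\log(\e t/y)+\theta\e^{-y}$.

Let $(a_*,b_*)$, with $a_*\ge b_*$, maximize the symmetric function $x\log(\e\theta/x)+y\log(\e\theta/y)-xy$. Its maximum over $x$ is $\varphi_\theta(y)$. So both $a_*$ and $b_*$ maximize $\varphi_\theta$, and
\[
a_*=\theta\e^{-b_*},\qquad b_*=\theta\e^{-a_*}.
\]
The function $-y\varphi_t''(y)=1-\theta y\e^{-y}$ takes the value $\gamma:=1-a_*b_*$ at both points. Hence $\gamma\ge0$, $b_*\le1$ and $a_*\ge\theta/\e$, and so $s_*:=(a_*-b_*)/2\gtrsim1$. Since $\log(a_*/b_*)=2s_*$, we have $\sqrt{a_*b_*}=s_*/\sinh s_*$. It follows that $\gamma\gtrsim1$.

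Put $d=\min\{\gamma,s_*\}/(2\theta)\gtrsim1$. The function $y\e^{-y}$ is $1$-Lipschitz and unimodal with its peak at $1$, so
\begin{equation}\label{eq:concave}
-y\varphi_t''(y)\ge\gamma/2\qquad\text{if }y\le b_*+d\text{ or }y\ge a_*-d .
\end{equation}
As $\varphi_t(y)=\varphi_\theta(y)+y\log(t/\theta)$, the function $\varphi_t$ has a global maximizer $b\in(0,b_*]$. With $a=\theta\e^{-b}$, we have $t=b\e^a$ and $1-ab\ge\gamma$. Set
\[
M=\lfloor(b_*+d/4)\tn\rfloor,\qquad\cY=\{y\in[0,2\theta]^R:\bar y\le b_*+d/2\}.
\]

\begin{lemma}\label{lem:coercive}
Let $I(y)=n\varphi_t(b)-\Phi_t(y)$. Then $I\ge0$, and $I(y)\gtrsim\|y-b\|^2$ on $\cY$. If $t=\theta$, then $I(y)\gtrsim\min\{\|y-b_*\|^2,\|y-a_*\|^2\}$ on $[0,2\theta]^R$.
\end{lemma}

\begin{proof}
Let $J=\varphi_t(b)-\varphi_t\ge0$ and $f=\e^{-y/2}$. Jensen's inequality gives $\e^{-Py}\le(Pf)^2$, so by~\eqref{eq:gap},
\[
I(y)\ge\sum_vJ(y_v)+\theta\eta\|f-\bar f\|^2 .
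\]
Put $T=\{v:y_v>b_*+d\}$ and $T'=\{v:y_v\le b_*+3d/4\}$. The last term is $\gtrsim|T||T'|/n$. By~\eqref{eq:concave}, $J(y_v)\gtrsim(y_v-b)^2$ for $v\notin T$. Hence $I(y)\gtrsim\|y-b\|^2$ whenever $|T'|\ge dn/8$, which holds on $\cY$ by Markov's inequality.

Now let $t=\theta$ and $|T'|<dn/8$. The function $J$ is convex, then concave, then convex, and its zeros $b_*$ and $a_*$ lie in the two convex pieces. Its minimum on $[b_*+3d/4,a_*-d]$ is therefore attained at an endpoint. With~\eqref{eq:concave}, this gives $J(y_v)\gtrsim(y_v-a_*)^2$ for $v\notin T'$. If $|T|\ge n/2$, then also $I(y)\gtrsim|T'|$, and we are done. Otherwise at least $n/4$ coordinates lie outside $T\cup T'$, and $I(y)\gtrsim n$.
\end{proof}

\subsection{Global control of the phases}

From now on all activities are at most $2\theta$, unless stated otherwise. For a law $\nu$ of $B$, let $\cV(\nu)=\E_\nu\log\bigl(w(B)\e^{U(B)}/\nu(B)\bigr)$. Let $\Pi_y$ be the product Poisson law with means $y/\Delta$. If $\nu$ has these same means, then
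\begin{equation}\label{eq:V}
\Delta\cV(\nu)=\sum_{v\in R}y_v\log\frac{\e\theta_v}{y_v}+\sum_{u\in L}\theta_u\,\nu(u\text{ is free})-\Delta H(\nu\mid\Pi_y),
\end{equation}
where $H$ is relative entropy. The law of $B$ under $\mu^+_\bt$ has $\cV=\log Z^+_\bt$. Applying Jensen's inequality on $\Omega$ and on its complement, and using $0\le\log Z_\bt^+\le\log Z_\bt=O(n)$, we get
\begin{equation}\label{eq:gibbs}
\cV(\nu)\le\log Z_\bt^++\negl\qquad\text{whenever }\nu(\Omega^c)=\negl .
\end{equation}

The next lemma is the net argument of~\cite{BM,Kee}.

\begin{lemma}\label{lem:net}
For every convex set $\mathcal K\subseteq[0,2\theta]^R$, we have $\Delta\log Z_\bt(r\in\mathcal K)\le\sup_{\mathcal K}\Phi_\bt+17\theta^2\delta n$.
\end{lemma}

\begin{proof}
The fourth powers of the singular values of $P$ sum to at most $\kappa\tn$, so at most $\delta^2\tn$ singular values exceed $\delta$. Take a net in the corresponding subspace. It divides the event $\{r\in\mathcal K\}$ into at most $(3/\delta)^{\delta^2\tn}\le\e^{3\delta\tn}$ cells, determined by $A$, on each of which $Pr$ has diameter at most $8\theta\delta\sqrt n$.

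Let $\nu$ be the law of $B$ given one cell. The cell has weight at most $\e^{\cV(\nu)}$. Conditioning on the cell does not change the law of $B$ given $A$. So $\nu$ has means $y/\Delta$ with $y=\E r\in\mathcal K$, and $\nu(u\text{ is free})=\E\,\e^{-(Pr)_u}$. By~\eqref{eq:V}, $\Delta\cV(\nu)\le\Phi_\bt(y)+16\theta^2\delta n$. Now sum over the cells.
\end{proof}

Call $\bt$ \emph{$\alpha$-close} if its ratio to the reference activity ($\theta$ on $L$, and $t$ on $R$) is at most $\e^\alpha$ at every vertex, and at least $\e^{-\alpha}$ at all but $\alpha n$ vertices.

\begin{lemma}\label{lem:phase}
There is $1\le K\lesssim1$ with the following property. Let $\alpha\ge\delta$ and $\omega:=K\sqrt\alpha\le d/100$, and let $\bt,\bt'$ be $\alpha$-close.
\begin{enumerate}[(i)]
\item For each $T\subseteq R$, it is overwhelmingly likely under $\mu_\bt^+$ that $\Delta B(T)$ and $r(T)$ are both within $\omega n$ of $b|T|$.
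\item Every maximizer $y$ of $\Phi_\bt$ on $\cY$ satisfies $\|y-b\|_1\le\omega n$, and $y_v\le\theta_v$ for all $v$.
\item The measure $\mu_\bt^+\otimes\mu_{\bt'}^+$ is at negligible total variation distance from $\mu_\bt\otimes\mu_{\bt'}$ conditioned on $\mathcal H=\{|B|+|B'|\le2(b+\omega)\tn\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y^0$ equal $0$ at the exceptional vertices and $b$ elsewhere. Then
\[
\Phi_\bt\le\Phi_t+O(\theta\alpha n),\qquad\Phi_\bt(y^0)\ge n\varphi_t(b)-O(\theta\alpha n),
\]
with absolute implied constants. Together with Lemma~\ref{lem:coercive}, this proves the first part of (ii). The second part holds because lowering a coordinate to $\theta_v$ increases $\Phi_\bt$.

Put $W=\e^{\tn\varphi_t(b)}$. Apply~\eqref{eq:gibbs} to $\Pi_{y^0}$, and use Lemma~\ref{lem:net}. For some $K_1\lesssim1$, this gives
\[
W\e^{-K_1\alpha\tn}\le Z_\bt^+\le Z_\bt\le W\e^{K_1\alpha\tn}.
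\]
If a configuration in $\Omega$ violates (i), there are two possibilities. The first is that $|B|$ or $B(T)$ differs from its mean given $A$ by at least $\omega\tn/2$. Poisson tail bounds give this event weight at most $4Z_\bt\e^{-\omega^2\tn/(20\theta)}$. The second is that $r\in\cY$ and $|r(T)-b|T||\ge\omega n/2$. This describes two convex sets on which $\|y-b\|^2\ge\omega^2n/4$, so Lemmas~\ref{lem:coercive} and~\ref{lem:net} apply. For a large enough $K\lesssim1$, the total violating weight is at most $W\e^{-4K_1\alpha\tn}$. This proves (i).

Let $\mathcal T=\{||B|-b\tn|\le\omega\tn\}$. Both $\Omega^2$ and $\mathcal H$ contain $\mathcal T^2$. Any other pair in either set has a coordinate in $\Omega\setminus\mathcal T$, because $(b+3\omega)\tn\le M$. Such pairs have total weight at most $2W^2\e^{-3K_1\alpha\tn}$, which is negligible relative to $Z_\bt^+Z_{\bt'}^+$. This proves (iii).
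\end{proof}

\begin{lemma}\label{lem:AB}
Conditions (A) and (B) of Proposition~\ref{prop:alg} hold.
\end{lemma}

\begin{proof}
Condition (B) follows from Lemma~\ref{lem:phase}(i). For (A), let $t=\theta$, and note that $\log Z_\theta\ge\cV(\Pi_{b_*})=\tn\varphi_\theta(b_*)$. Apply Lemmas~\ref{lem:coercive} and~\ref{lem:net} to the three intervals of values of $\bar r$ away from $a_*$ and $b_*$. It is then overwhelmingly likely that $\bar r$, and hence $|B|/\tn$, is at distance $\lesssim\sqrt\delta$ from $\{a_*,b_*\}$.

Multiplying all activities by $\e^s$ adds $s\sum_vy_v+(\e^s-1)\theta\sum_u\e^{-(Py)_u}$ to $\Phi_\theta$. The function $\sum_vy_v+\theta\sum_u\e^{-(Py)_u}$ is $(1+\theta)\sqrt n$-Lipschitz and equals $(a_*+b_*)n$ at both $y=a_*$ and $y=b_*$. For $s=\pm\sqrt\delta$, the same two lemmas therefore give
\[
\log\E\,\e^{s|X|}-s(a_*+b_*)\tn\lesssim\delta\tn .
\]
By Markov's inequality, it is overwhelmingly likely that $|X|/\tn$ is at distance $\lesssim\sqrt\delta$ from $a_*+b_*$. So $(|A|,|B|)/\tn$ is within $d/10$ of $(a_*,b_*)$ or of $(b_*,a_*)$, which implies (A).
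\end{proof}

Fix $\alpha_1=(d/(100K))^2\gtrsim1$. Call a function \emph{increasing} if it is nondecreasing in $A$ and nonincreasing in $B$. The usual correlation inequalities survive the restriction to $\Omega$, up to negligible errors.

\begin{lemma}\label{lem:FKG}
Let $\bt,\bt'$ be positive and $\alpha_1$-close, and let $f,g$ be increasing functions of size $O(1+|X|)$. Then $\Cov_{\mu^+_\bt}(f,g)\ge-\negl$. If $\bt\ge\bt'$ on $L$ and $\bt=\bt'$ on $R$, then $\E_{\mu_\bt^+}f\ge\E_{\mu^+_{\bt'}}f-\negl$.
\end{lemma}

\begin{proof}
All fixed moments of $|X|$ are polynomial in $n$. By Lemma~\ref{lem:phase}(iii), we may work with the pair conditioned on $\mathcal H$, an event determined by $X+X'$. Condition on $X+X'$, label its particles, and join particles at adjacent vertices. Each connected set of particles has two possible assignments to $X$ and $X'$. We give the sign $+$ to the assignment that puts its $L$-particles in $X$ and its $R$-particles in $X'$.

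These signs $\bm s$ are independent. Moreover $f(X)=\phi(\bm s)$ and $f(X')=\phi(-\bm s)$ for a nondecreasing function $\phi$. Under the stated ordering of the activities, each sign is $+$ with probability at least $1/2$, which proves the second claim. For equal activities the signs are fair. Then $f(X)-f(X')$ and $g(X)-g(X')$ are nondecreasing in $\bm s$ and have mean zero, so Harris's inequality proves the first claim.
\end{proof}

\subsection{Comparing marginals with mean-field maximizers}

Let $\bt^{[h]}$ be obtained from $\bt$ by multiplying the activities on $L$ by $\e^h$ and those on $R$ by $\e^{-h}$.

\begin{lemma}\label{lem:sandwich}
Let $\bt$ be positive and $(\alpha_1/2)$-close, and let $x=\Delta\E_{\mu^+_\bt}X$. Let $y^\pm$ maximize $\Phi^\pm:=\Phi_{\bt^{[\pm\delta]}}$ on $\cY$. Up to negligible additive errors,
\[
y_v^+\le x_v\le y_v^-\quad(v\in R),\qquad
\theta_u\e^{-(Py^-)_u}\le x_u\le\theta_u\bigl(\e^{-(Py^+)_u}+\delta\bigr)\quad(u\in L).
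\]
\end{lemma}

\begin{proof}
We prove the bounds involving $y^+$ (the plus case) and those involving $y^-$ (the minus case) in parallel.

\smallskip\noindent\emph{Step 1: a nearby measure with small fluctuations.}
For $g\in(-\infty,1]^L$, multiply $\theta_u$ by $\e^{g_u}$ in the plus case and by $\e^{g_u-\delta}$ in the minus case. Let $F(g)$ be the resulting value of $\log Z^+$; here we allow activities above $2\theta$. With $K_0=6\theta/\delta$, choose $g$ to maximize
\[
F(g)-\frac{K_0}{2\Delta}\|g\|^2 .
\]
Since $0\le\Delta\,\partial_uF\le2\e\theta$, the maximizer lies in $[0,\delta]^L$. Call its activities $\hat\bt$; they are $\alpha_1$-close. Put $\nu=\mu^+_{\hat\bt}$ and $\hat\Phi=\Phi_{\hat\bt}$. Expectations in the rest of the proof refer to $\nu$. Comparing $g$ with $g-f$ and using the first-order condition gives
\[
\log\E\,\e^{-\langle f,A-\E A\rangle}\le\frac{K_0}{2\Delta}\|f\|^2\qquad(f\in[0,\infty)^L).
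\]
Fix $u\in L$ and let $Y=\sum_{u'}c_{uu'}A_{u'}$. Then $\log\E\,\e^{-s(Y-\E Y)}\le3\theta\delta^5s^2$ for all $s\ge0$. Each $v\in R$ is free with probability at least $\e^{-2\theta}$. Letting $s\to0$ for the first bound below, and using Jensen's inequality and optimizing $s$ for the second, we get
\[
\Var Y\le6\theta\delta^5,\qquad\E Y-\E[Y\mid v\text{ is free}]\le5\theta\delta^{5/2}.
\]

For $q\in[0,1]^R$, put $\Lambda=\Delta^{-1}\sum_{w\sim u}q_wr_w$. A particle at $u'$ decreases $\Lambda$ by at most $2\theta c_{uu'}$, so both $-\Lambda$ and $2\theta Y+\Lambda$ are increasing. Following Newman~\cite{New}, apply Lemma~\ref{lem:FKG} to $2\theta Y+\Lambda$, paired first with $-\Lambda$ and then with $-\one\{v\text{ is free}\}$. This transfers the bounds from $Y$ to $\Lambda$, with factors $4\theta^2$ and $2\theta$ respectively. As $\delta$ is small,
\begin{equation}\label{eq:pure}
\Var\Lambda\le\delta^2,\qquad\E[\Lambda\mid v\text{ is free}]\le\E\Lambda+\delta^2 .
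\end{equation}

\noindent\emph{Step 2: adding and removing particles.}
Let $m=\Delta\E B$. By Lemma~\ref{lem:phase}(i), $\|m-b\|_1\le3dn/100$. The same lemma shows that, at negligible cost, we may treat $B$ given $A$ as having the unconditioned law $\Pi_r$. In particular, $m=\E r+\negl$. By Lemma~\ref{lem:phase}(ii), the vectors $m\vee y^\pm$ and $m\wedge y^\pm$ have average at most $b+d/25$ and lie in $\cY$.

Put $m'=m\vee y^+$ in the plus case and $m'=m\wedge y^-$ in the minus case, and let $z=|m'-m|$. In the plus case, form a law $\nu'$ by adding an independent sample of $\Pi_z$ to $B$. In the minus case, form $\nu'$ by deleting each particle at $v$ independently with probability $z_v/m_v$. In both cases $\nu'$ has means $m'/\Delta$, and $\nu'(\Omega^c)=\negl$. The operation sends $\Pi_m$ to $\Pi_{m'}$, so $H(\nu'\mid\Pi_{m'})\le H(\nu\mid\Pi_m)$ by data processing. We claim that
\begin{equation}\label{eq:free}
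\nu'(u\text{ is free})-\nu(u\text{ is free})\ge\e^{-(Pm')_u}-\e^{-(Pm)_u}-\delta^2(Pz)_u-\negl .
\end{equation}

The variance bound in~\eqref{eq:pure} gives
\begin{equation}\label{eq:void}
\e^{-(Pm)_u}-\negl\le\nu(u\text{ is free})\le\e^{-(Pm)_u}+\delta^2 .
\end{equation}
In the plus case, adding the particles multiplies this probability by $\e^{-(Pz)_u}$, which proves~\eqref{eq:free}. In the minus case, let $\Lambda_s$ be $\Lambda$ with $q=1-sz/m$. The left side of~\eqref{eq:free} is $\E\,\e^{-\Lambda_1}-\E\,\e^{-\Lambda_0}+\negl$. By Jensen's inequality and~\eqref{eq:pure},
\[
\frac{\mathrm d}{\mathrm ds}\E\,\e^{-\Lambda_s}=\frac1\Delta\sum_{v\sim u}\frac{z_v}{m_v}\,\E r_v\;\E[\e^{-\Lambda_s}\mid v\text{ is free}]
\ge(Pz)_u\bigl(\e^{-(P(m-sz))_u}-\delta^2\bigr)-\negl .
\]
Integrating proves~\eqref{eq:free} in this case too. Now \eqref{eq:V}, \eqref{eq:gibbs} and~\eqref{eq:free} give
\begin{equation}\label{eq:quasi}
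\hat\Phi(m')-\hat\Phi(m)\le2\theta\delta^2\|z\|_1+\negl .
\end{equation}

\noindent\emph{Step 3: comparison.}
We use the lattice argument of Topkis~\cite{Top}. In the plus case, $\bt^{[\delta]}\ge\hat\bt$ on $L$ and $\bt^{[\delta]}=\e^{-\delta}\hat\bt$ on $R$. By maximality of $y^+$ and supermodularity,
\[
0\le\Phi^+(y^+)-\Phi^+(m\wedge y^+)\le\hat\Phi(y^+)-\hat\Phi(m\wedge y^+)-\delta\|z\|_1\le\hat\Phi(m')-\hat\Phi(m)-\delta\|z\|_1 .
\]
In the minus case, $\bt^{[-\delta]}\le\hat\bt$ on $L$ and $\bt^{[-\delta]}=\e^\delta\hat\bt$ on $R$. The same chain of inequalities then holds with $\Phi^-$, $y^-$ and $m\vee y^-$. By~\eqref{eq:quasi}, $\|z\|_1$ is negligible in both cases. Thus $m\ge y^+-\negl$ in the plus case, and $m\le y^-+\negl$ in the minus case.

Finally, on $L$ we have $\hat\bt\ge\bt$ in the plus case and $\hat\bt\le\bt$ in the minus case. Lemma~\ref{lem:FKG} transfers the bounds on $m$, and the bounds~\eqref{eq:void}, from $\nu$ to $\mu_\bt^+$ in the required directions. Since $x_u=\theta_u\mu_\bt^+(u\text{ is free})$ for $u\in L$, the lemma follows.
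\end{proof}

\subsection{Vacancy probabilities}

For the rest of the proof, $\bt$ equals $\theta$ on $L$ and $t$ on $R$. For a nonempty set $S\subseteq V$ with $|S|\le\alpha_1n/2$, let $\bt_S$ be $\bt$ with the activities on $S$ set to zero. Define
\[
\rho_h(S)=\mu^+_{\bt^{[h]}}\bigl(X(S)=0\bigr),\qquad
\psi_S(h)=\max_{\cY}\Phi_{\bt_S^{[h]}}-\max_{\cY}\Phi_{\bt^{[h]}},
\]
and put $\psi_\varnothing=0$.

\begin{lemma}\label{lem:regular}
There is $h_0\gtrsim1$, with $h_0\le\alpha_1/2$, such that for $|h|,|h'|\le h_0$,
\[
|\psi_S(h)-\psi_S(h')|\lesssim|h-h'||S|,\qquad2\psi_S(0)-\psi_S(h)-\psi_S(-h)\lesssim h^2|S| .
\]
\end{lemma}

\begin{proof}
Starting from $(a_0,b_0)=(a,b)$, solve
\[
(\log a_h)'=\frac{1+b_h}{1-a_hb_h},\qquad(\log b_h)'=-\frac{1+a_h}{1-a_hb_h}.
\]
Then $a_h\e^{b_h}=\theta\e^h$ and $b_h\e^{a_h}=t\e^{-h}$. For a suitable $h_0\gtrsim1$ and all $|h|\le h_0$, the ratios $a_h/a$ and $b_h/b$ lie within a factor $\e^{d/100}$ of $1$, and $1-a_hb_h\ge\gamma/2$. On this interval the first two derivatives of $\log a_h$ and $\log b_h$ have absolute value $\lesssim1$.

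Substitute $y=b_hz$. Let $\mathcal Z$ be the set of $z$ with $b_hz\in\cY$ for all $|h|\le h_0$. By Lemma~\ref{lem:phase}(ii), every maximizer in the definition of $\psi_S(h)$ comes from $\mathcal Z$. Put $\chi(s)=\e^{-s}-1+s$ and $s_u=b_h((Pz)_u-1)\ge-2$. If $z$ vanishes on $S\cap R$, direct substitution shows that $\Phi_{\bt^{[h]}}(b_h)-\Phi_{\bt_S^{[h]}}(b_hz)$ equals
\[
I_{h,S}(z):=b_h\sum_{v\in R}(z_v\log z_v-z_v+1)-a_h\sum_{u\in L}\chi(s_u)+a_h\sum_{u\in S\cap L}\e^{-s_u}.
\]
Let $\mathcal D(z)$ be the first of these three terms at $h=0$. On $\mathcal Z$ we have $\|b(z-1)\|^2\le4\theta\mathcal D(z)$. The functions $\chi(s)$, $s\chi'(s)$ and $s^2\chi''(s)$ are all $O(s^2)$ for $s\ge-2$. Hence
\begin{equation}\label{eq:deriv}
|\partial_hI_{h,S}(z)|+|\partial_h^2I_{h,S}(z)|\lesssim\mathcal D(z)+|S| ,
\end{equation}
and this also holds for $S=\varnothing$.

Lemma~\ref{lem:coercive} gives $I_{0,\varnothing}(z)\gtrsim\|b(z-1)\|^2$. Therefore $\mathcal D=I_{0,\varnothing}+a\sum_u\chi(s_u)\lesssim I_{0,\varnothing}$. After decreasing $h_0$, \eqref{eq:deriv} gives $I_{h,S}\ge I_{h,\varnothing}\gtrsim\mathcal D$ on $\mathcal Z$. In particular, $b_h$ maximizes $\Phi_{\bt^{[h]}}$ on $\cY$, and
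\[
\psi_S(h)=\max\{-I_{h,S}(z):z\in\mathcal Z,\ z=0\text{ on }S\cap R\}.
\]
The choice $z=\one_{R\setminus S}$ has $I_{h,S}(z)\lesssim|S|$, so we may restrict the maximum to those $z$ with $\mathcal D(z)\lesssim|S|$. By~\eqref{eq:deriv}, $\psi_S$ is then the maximum of a fixed family of functions whose first two derivatives have absolute value $\lesssim|S|$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:vacancy}
For $|h|\le h_0/2$, we have $|\Delta\log\rho_h(S)-\psi_S(h)|\lesssim\delta|S|$.
\end{lemma}

\begin{proof}
Starting from $\bt^{[h]}$, multiply the activities on $S_L=S\cap L$ by $\e^{-s}$, letting $s$ run from $0$ to $n$. Then do the same on $S\cap R$. Replacing $\e^{-n}$ by $0$ changes $\log Z^+$ and the mean-field maxima by negligible amounts.

Lemma~\ref{lem:sandwich} applies along the whole path. The derivative of $\Delta\log Z^+$ is $-\sum x_v$, summed over the vertices being changed. The functions $\max_\cY\Phi^\pm$ are Lipschitz in $s$, and almost everywhere their derivatives equal $\partial_s\Phi^\pm(y^\pm)$. Integrating the bounds of Lemma~\ref{lem:sandwich}, we find that, up to negligible errors, the change in $\Delta\log Z^+$ during the first stage lies between
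\[
\psi_{S_L}(h+\delta)-2\theta\delta|S|\qquad\text{and}\qquad\psi_{S_L}(h-\delta).
\]
The change during the second stage lies between $(\psi_S-\psi_{S_L})(h-\delta)$ and $(\psi_S-\psi_{S_L})(h+\delta)$. The Lipschitz bound in Lemma~\ref{lem:regular} completes the proof.
\end{proof}

\subsection{Components within a phase}

\begin{lemma}\label{lem:C}
Condition (C) of Proposition~\ref{prop:alg} holds.
\end{lemma}

\begin{proof}
Let $\Gamma\in\NN^V$ have a connected support with at least two vertices, and suppose that $|\Gamma|\le\alpha_1\tn/2$. The set $S=N(\supp\Gamma)$ contains $\supp\Gamma$ and has size at most $\Delta|\Gamma|$. For $(X,X')\sim\mu^+_{\bt^{[h]}}\otimes\mu^+_{\bt^{[-h]}}$, let $p_h(\Gamma)$ be the probability that $\Gamma$ is the particle vector of a positive component. This event prescribes both configurations on $S$. Deleting the particles of $\Gamma$ gives
\[
p_h(\Gamma)=\e^{h|\Gamma|}\,w(\Gamma)\,\rho_h(S)\,\rho_{-h}(S)\,q_h,\qquad
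q_h=\mu^+_{\bt_S^{[-h]}}\bigl(|B|\le M-\Gamma(R)\bigr),
\]
where $w$ is the weight for $\bt$. By Lemma~\ref{lem:phase}(i), $1/2\le q_h\le1$ for $|h|\le h_0$.

Take $h=\sqrt\delta$. By Lemmas~\ref{lem:regular} and~\ref{lem:vacancy},
\[
\log\frac{\rho_0(S)^2}{\rho_h(S)\rho_{-h}(S)}\lesssim\delta|\Gamma| .
\]
For small $\delta$ the left side is thus at most $h|\Gamma|/2$, and so
\[
p_0(\Gamma)\le2\e^{-h|\Gamma|/2}p_h(\Gamma).
\]
A pair has at most $n$ positive components, so $\sum_\Gamma p_h(\Gamma)\le n$. Under $\mu_t^+\otimes\mu_t^+$, the probability of a component of either type with more than $m$ vertices and at most $\alpha_1\tn/2$ particles is therefore at most $4n\e^{-hm/2}$.

It remains to exclude components with more particles. Apply Lemma~\ref{lem:phase} with $\alpha=\delta$, so that $\omega=K\sqrt\delta$. Among the components with at least two vertices, choose one with the most particles, by a rule depending only on $X+X'$. Call its particle vector $\Gamma$. Swapping on it preserves the law conditioned on $\mathcal H$. So it is overwhelmingly likely that, both before and after the swap,
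\[
\bigl||B|-b\tn\bigr|\le\omega\tn\qquad\text{and}\qquad\bigl||A|-U(B)\bigr|\le\omega\tn .
\]
The second inequality uses the fact that $|A|$ is Poisson with mean $U(B)$, given $B$. The swap changes $|B|$ by $\Gamma(R)$, changes $|A|$ by $\Gamma(L)$, and changes $U(B)$ by at most $\theta\Gamma(R)$. Hence $|\Gamma|\le(4+2\theta)\omega\tn<\alpha_1\tn/2$.
\end{proof}

Theorem~\ref{thm:mid} follows from Lemmas~\ref{lem:AB} and~\ref{lem:C} and Proposition~\ref{prop:alg}.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:combine}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\eta\le1/2$, there is an absolute $C_1$ for which the ranges of $\theta$ in Theorems~\ref{thm:low}, \ref{thm:high} and~\ref{thm:mid} cover $(0,\infty)$. Take $C\ge C_2$ so large that $\eta^C\le c\eta^2$, where $c$ is the constant of Theorem~\ref{thm:low}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
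In (a), the identity $\sum_wc_{vw}=\Delta$ gives $\kappa(G)\le(q+1)/\Delta$. Apply Theorem~\ref{thm:main} with $\eta=(2q/\Delta)^{1/C}$, which is at most $\min\{1/2,(q/\Delta)^c\}$ when $c$ is small. In (b), we have
\[
\kappa(G)=\max_v\Delta\|P^2\one_v\|^2\le(\sigma_2(M_G)/\Delta)^2+\Delta/n .
\]
For small $c$ and large $n$, the theorem applies with $\eta=1/2$.
\end{proof}

\section{Proof of Theorem \ref{thm:hard}}\label{sec:hard}

For a graph $H$, let $Z_H(\zeta,z)=\sum_Iz^{|I|}\zeta^{e(H-I)}$. The sum is over independent sets, and $e(H-I)$ counts the edges with no endpoint in $I$. On the $3$-regular tree, this two-spin system is the hard-core model at fugacity $z/\zeta^3$, and $\lambda_c(3)=4$. We use the following special case of the theorem of Cai et al.

\begin{theorem}[{\cite[Theorem 2]{Cai}}]\label{thm:cai}
If $\zeta,z>0$ are efficiently approximable and $z/\zeta^3>4$, then approximating $Z_H(\zeta,z)$ on bipartite graphs of maximum degree $3$ is $\#\mathrm{BIS}$-hard.
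\end{theorem}

We embed $H$ in a much larger expander in which correlations decay. The rest of the graph then acts on $H$ only through a known field.

\subsection{The construction}

Let $D$ be a large prime, and put $k=D^5$, $\Delta=Dk$ and $\lambda=1/16$. The incidence graph of the points and the non-vertical lines of $\mathbb F_D^2$ is connected, $D$-regular and free of four-cycles. A \emph{block} is obtained from it by replacing each vertex with a \emph{class} of $k$ vertices and each edge with $K_{k,k}$.

A \emph{gadget} is a modified block. Choose distinct parallel lines $l,l'$ and a point $p\in l$. Remove all edges between the classes of $p$ and $l$, and delete $k/D$ vertices from the class of $l'$. Split the class of $l$ into $D$ equal parts, and join each part completely to the class of a different point of $l'$. The vertices in the class of $p$ are called \emph{ports}. They have degree $\Delta-k$, and every other vertex has degree $\Delta$.

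To \emph{link} two pieces, delete an edge $xy$ from one and an edge $x'y'$ from the other, and add $xy'$ and $x'y$, respecting the bipartition. Links always use vertex-disjoint edges that avoid the ports.

Let $H$ be bipartite with maximum degree $3$. Replace it with $D$ disjoint copies of itself, which raises $Z_H(\zeta,z)$ to the power $D$. Construct $G$ as follows.
\begin{enumerate}
\item Replace each vertex $x$ of $H$ with a class of $k$ vertices, and each edge with $K_{k,k}$. Join the class of $x$ completely to the ports of $D-\deg x$ new gadgets.
\item Link each gadget to the root of its own complete binary tree of blocks, of depth $h$. Link adjacent blocks of the tree, using the same pattern everywhere.
\item Link the leaf blocks of all the trees along the edges of a cubic expander. Such expanders can be constructed on every large even number of vertices~\cite{Alo}.
\end{enumerate}
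The graph $G$ is simple, bipartite and $\Delta$-regular.

\begin{lemma}\label{lem:class}
For large $D$, we have $G\in\cG_\Delta(D^{-27},5/D)$.
\end{lemma}

\begin{proof}
Classes have at most $k$ vertices, and vertices in different classes have at most $4k$ common neighbors. So $\kappa(G)\le5k/\Delta=5/D$.

Let $F$ be the graph formed by the trees and the cubic expander. It has maximum degree $4$. Suppose that a set $U$ of its nodes contains $j$ leaves, at most half of all leaves. Then $U$ has at least $|U|-2j$ boundary edges in the trees and $\Omega(j)$ in the expander. Hence $F$ has edge expansion $\Omega(1)$.

Merge each gadget with its root block, and each class coming from $H$ with one of its gadgets. This partitions $G$ into connected pieces of size $O(D^7)$, indexed by the nodes of $F$. A cut of $G$ with $j$ edges splits at most $j$ pieces. Moving these pieces to one side gives a cut of $F$ with at most $5j$ edges. So the smaller side of the original cut has $O(D^7j)$ vertices. By Cheeger's inequality, $1-\sigma_2(M_G)/\Delta=\Omega(D^{-14}\Delta^{-2})=\Omega(D^{-26})$.
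\end{proof}

\subsection{The reduction}

Let $G_0$ be $G$ without the classes coming from $H$, and put $\lambda_0=(1+\lambda)^k-1$.

\begin{lemma}\label{lem:zeta}
There is an efficiently approximable $\zeta>0$, depending only on $D$, with $\lambda_0\zeta^{D-3}>4$ and the following property. Under $\mu_{G_0,\lambda}$, given any configuration on the leaf blocks, the ports of any one gadget are all vacant with probability within $2^{-h}$ of $\zeta$.
\end{lemma}

\begin{proof}
Take independent samples under two different leaf conditions. By disagreement percolation~\cite{vdB}, the two vacancy probabilities differ by at most the probability that a path of disagreements joins the ports to the leaf blocks. Such a path crosses all $h$ links on one of the $2^h$ branches of the tree. At each of these links, one of two specified vertices of the parent block must be occupied in one of the two samples. Every vertex has conditional occupation probability at most $\lambda$. The difference is therefore at most $2^h(4\lambda)^h=2^{-h}$.

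The intervals spanned by the conditional probabilities are nested as $h$ grows, so they shrink to a number $\zeta$. Dynamic programming on the tree computes $\zeta$ within $2^{-h}$ in time $2^{O(h)}$.

The line side of a gadget has $D^2k-k/D$ vertices, all of degree $\Delta$, so it can be matched into the point side. Independent sets of the gadget thus have size at most $D^2k$. The gadget is a union of at most $3D^2$ sets of vertices with identical neighborhoods, so its partition function is at most $2^{3D^2}(1+\lambda)^{D^2k}$. Given the configuration outside the gadget, the link increases this bound by a factor of at most $1+\lambda$ and blocks at most one vertex of the line side. Counting the subsets of the line side gives
\[
\zeta\ge2^{-3D^2}(1+\lambda)^{-k/D-2}.
\]
Hence $\lambda_0\zeta^{D-3}\ge2^{-3D^3-1}(1+\lambda)^{3D^4-2D}>4$ for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
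Take $h=\log_2(|V(H)|/\varepsilon)+O_D(1)$, so that $G$ has polynomial size. In $G_0$, different gadgets are independent given the leaf blocks. Sum over the set $I$ of vertices of $H$ whose classes contain an occupied vertex. By Lemma~\ref{lem:zeta},
\[
\frac{Z_G(\lambda)}{Z_{G_0}(\lambda)}=\e^{\pm\varepsilon/10}\sum_I\prod_{x\in I}\lambda_0\zeta^{D-\deg x}
=\e^{\pm\varepsilon/10}\,\zeta^{-|E(H)|}\,Z_H(\zeta,\lambda_0\zeta^D).
\]
The number of gadgets attached to each side of $H$ is divisible by $D$. So the same $G_0$ also arises from an edgeless bipartite graph $H'$. The corresponding graph $G'$ satisfies Lemma~\ref{lem:class}, and
\[
\frac{Z_{G'}(\lambda)}{Z_{G_0}(\lambda)}=\e^{\pm\varepsilon/10}(1+\lambda_0\zeta^D)^{|V(H')|}.
\]
Estimates of $Z_G(\lambda)$ and $Z_{G'}(\lambda)$ thus give an estimate of $Z_H(\zeta,\lambda_0\zeta^D)$. By Theorem~\ref{thm:cai}, approximating the hard-core partition function on $\cG_\Delta(D^{-27},5/D)$ is $\#\mathrm{BIS}$-hard.

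Given a small $\eta$, choose a prime $D$ between $\eta^{-1/27}/2$ and $\eta^{-1/27}$. Then $D^{-27}\ge\eta$ and $5/D\le\eta^{1/28}$. Finally, replacing every vertex with $j$ copies multiplies the degree by $j$ and preserves both $\sigma_2/\Delta$ and $\kappa$. It also preserves the partition function if the fugacity is changed to $(1+\lambda)^{1/j}-1$. This gives hardness for every multiple of $\Delta$.
\end{proof}

\end{document}
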